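\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[a4paper,width=150mm,top=29mm,bottom=29mm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ser}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
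\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\regD}{\widetilde{\mathcal{D}}}
\newcommand{\dbx}{D^b(X)}
\newcommand{\perf}{D^{\mathrm{perf}}}
\newcommand{\dsg}{D^{\mathrm{sg}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}

\title{Categorical resolutions and a characterization of ADE singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a singular complex projective variety. We consider categorical resolutions $\pi_*\colon\regD\to\dbx$ that are Verdier localizations. We prove that $X$ has such a resolution with kernel generated by a configuration of $2$-spherical objects if and only if $X$ is even dimensional with ADE singularities, and that the configuration is then given by the Dynkin diagrams of the singular points. The same varieties are the only ones that have such a resolution with $2$-Calabi--Yau kernel. More generally, an $l$-Calabi--Yau kernel with $l\geq1$ forces the singular locus to have dimension at most $l-2$.
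\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The minimal resolution of a Du Val singularity contracts a Dynkin configuration of $(-2)$-curves. On derived categories, the pushforward is the quotient by a Dynkin configuration of $2$-spherical objects. This second description makes sense in every dimension, even when no crepant geometric resolution exists, and one can ask to which singularities it applies.

Let $X$ be a complex projective variety. As in \cite{Kuz08}, a \emph{categorical resolution} of $\dbx$ consists of an admissible subcategory $\regD$ of the derived category of a smooth projective variety and of exact functors
\[
\pi_*\colon\regD\to\dbx\quad\text{and}\quad\pi^*\colon\perf(X)\to\regD,
\]
such that $\pi^*$ is left adjoint to $\pi_*$ and $\id\to\pi_*\pi^*$ is an isomorphism. It is \emph{crepant} if $\pi^*$ is a right adjoint of $\pi_*$ as well. We write $\cK=\ker(\pi_*)$, and we speak of a \emph{localizing resolution} if $\pi_*$ induces an equivalence $\regD/\cK\cong\dbx$.

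Let $\Ser$ be the Serre functor of $\regD$. An object $K$ is \emph{$2$-spherical} if $\Ext^\bullet(K,K)\cong\CC\oplus\CC[-2]$ and $\Ser K\cong K[2]$. We say that $2$-spherical objects $K_1,\dots,K_r$ form a \emph{configuration} if
\begin{equation}\label{config}
\Hom(K_i,K_j[m])=0\quad\text{for } i\neq j \text{ and } m\leq0.
\end{equation}
By Serre duality we then have $\Ext^\bullet(K_i,K_j)\cong\CC^{a_{ij}}[-1]$ for $i\neq j$, with $a_{ij}=a_{ji}$. The \emph{graph} of the configuration has $a_{ij}$ edges between $i$ and $j$; we impose no condition on it. Finally, we say that the kernel is \emph{$l$-Calabi--Yau} if the restrictions of $\Ser$ and $[l]$ to $\cK$ are isomorphic as $\CC$-linear functors.

Fietz \cite[Theorem 1.1]{Fie} proved that an even dimensional variety with an $A_2$ singularity has a crepant localizing resolution whose kernel is generated by two $2$-spherical objects. The case of $A_1$ singularities had been treated in \cite{CGL} and \cite{KS24}. She points out that it is unknown which singularities have a resolution with kernel generated by spherical objects, and Crossley \cite[\S3]{Cro25} asks the corresponding question for Calabi--Yau kernels. We prove the following classification.

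\begin{theorem}\label{MAIN}
Let $X$ be a singular complex projective variety. The following conditions are equivalent.
\begin{enumerate}[label=\roman*)]
\item $X$ is even dimensional and all its singularities are ADE singularities.
\item $X$ has a localizing resolution whose kernel is generated by a configuration of $2$-spherical objects.
\item $X$ has a localizing resolution whose kernel is $2$-Calabi--Yau.
\end{enumerate}
Every resolution as in ii) or iii) is crepant. For every resolution as in ii), the graph of the configuration is the disjoint union of the Dynkin diagrams of the singular points of $X$, and the kernel is $2$-Calabi--Yau.
\end{theorem}

In ii) and iii) the singularities are not assumed to be isolated, normal or Gorenstein, and the resolution need not come from a birational morphism or be linear over $X$. For ADE singularities of odd dimension at least three we also construct a crepant localizing resolution and describe its kernel, see Theorem \ref{existence}. For other Calabi--Yau dimensions we obtain the following restrictions.

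\begin{theorem}\label{general_l}
Let $X$ be a singular complex projective variety of dimension $n$ which has a localizing resolution with $l$-Calabi--Yau kernel, where $l\geq1$. Then $X$ is Gorenstein and
\[
\dim\Sing(X)\leq l-2.
\]
If $l\neq n$, then $X$ has only hypersurface singularities. If $n$ is odd, then $l$ is odd.
\end{theorem}

The bound is attained by the product of a Du Val surface with an abelian variety of dimension $l-2$. Two limitations should be mentioned. We work over $\CC$, whereas \cite{Fie} allows any algebraically closed field of characteristic $\neq2$. Moreover, we do not know whether i) follows if the kernel is generated by $2$-spherical objects but neither \eqref{config} nor the Calabi--Yau property is assumed.

The local algebra behind the implications i)$\Rightarrow$ii) and i)$\Rightarrow$iii) is known. Kalck and Yang \cite{KY} studied the Auslander algebra of a complete ADE singularity, computed the Serre functor on its simple modules and observed that the kernel is $2$-Calabi--Yau in even dimensions. We globalize this algebra, as Burban and Drozd \cite{BD} did for nodal and cuspidal curves. We then embed its derived category into that of a smooth projective variety, adapting the gluing constructions of Kuznetsov--Lunts \cite{KL} and Orlov \cite{Orl16}. For other recent computations of kernels we refer to \cite{Cro26} and \cite{KP}.

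Our main contribution consists of the two converse implications. They are proved in the \emph{relative singularity category} $\cR$ of \cite{BK12}, which for us is the idempotent completion of $\regD/\pi^*\perf(X)$. Let $\cC$ be the idempotent completion of $\dsg(X)=\dbx/\perf(X)$. The Calabi--Yau case rests on the following vanishing theorem.

\begin{theorem}\label{vanishing}
Consider a crepant localizing resolution of $X$, and let $\eta\colon\id\to\Ser[-1]$ be a natural transformation of endofunctors of $\cR$. Then $\eta_T$ becomes zero in $\cC$ for every $T\in\cR$.
\end{theorem}

Let us outline the argument. Following Amiot \cite[\S1]{Ami}, Serre duality on $\cK$ induces a nondegenerate trace on $\cC$, which vanishes on morphisms that lift to $\cR$. A computation in negative K-theory, modeled on the vanishing of the Nil groups of a regular ring, shows that every endomorphism of an indecomposable object of $\cC$ can be lifted. Together these give Theorem \ref{vanishing}. We apply it to the Kodaira--Spencer classes defined by derivations of the field $\CC$, in the spirit of Mumford's argument on zero-cycles \cite{Mum69}. For $l=2$ it follows that maximal Cohen--Macaulay modules have no moduli, which characterizes ADE singularities. The implication ii)$\Rightarrow$i) instead uses the t-structure defined by the configuration, along the lines of \cite{KN} and \cite[\S2]{Ami}.

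\medskip
\paragraph{\textbf{Notations and conventions.}}
Varieties are integral, and $n=\dim(X)$. Categories and functors are $\CC$-linear. A set of objects generates a triangulated category if no proper thick subcategory contains it. Unless we say otherwise, functors between derived categories are derived. We abbreviate maximal Cohen--Macaulay to MCM, and $\cO_x$ is the skyscraper sheaf of a closed point $x$.

\section{Preliminaries}
We collect here the facts on MCM modules and on categorical resolutions that will be needed later.

\subsection{Singularity categories and ADE singularities}\label{sec_sing}
In this subsection $X$ is a Gorenstein projective variety. For a Gorenstein local ring $R$, the category $\dsg(R)$ is equivalent to the stable category $\underline{\mathrm{MCM}}(R)$, and its morphisms are the Tate cohomology groups $\widehat{\Ext}{}^i_R$. The map $\Ext^i_R(L,L')\to\widehat{\Ext}{}^i_R(L,L')$ is bijective for $i>\dim(R)$, and for $i>0$ if $L$ is MCM \cite{Buc}. If $R$ is singular and $L=L'$ is the residue field, it is injective for all $i$ \cite{Mar}.

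By \cite{Orl04} and \cite{Orl11}, every object of $\dsg(X)$ is isomorphic to an MCM sheaf, and the functor $\dsg(X)\to\dsg(\widehat{\cO}_{X,x})$ is fully faithful on complexes supported at $x$. If $\Sing(X)$ is finite, then
\begin{equation}\label{local_global}
\cC\cong\bigoplus_{x\in\Sing(X)}\underline{\mathrm{MCM}}(\widehat{\cO}_{X,x}).
\end{equation}
In that case every MCM module over $\widehat{\cO}_{X,x}$ is a direct summand of the completed stalk of an MCM sheaf on $X$.

\begin{definition}
A point $x\in X$ is an \emph{ADE singularity} if
\[
\widehat{\cO}_{X,x}\cong\CC[[y,z,w_2,\dots,w_n]]/(g(y,z)+w_2^2+\dots+w_n^2),
\]
where $g$ is one of $y^2+z^{d+1}$ ($A_d$, $d\geq1$), $y^2z+z^{d-1}$ ($D_d$, $d\geq4$), $y^3+z^4$ ($E_6$), $y^3+yz^3$ ($E_7$) and $y^3+z^5$ ($E_8$).
\end{definition}

\begin{theorem}[{\cite{Kno}, \cite[Ch.~3 and 9--12]{Yos}}]\label{AR}
Let $R$ be the completed local ring of an ADE singularity of dimension $n$. Then $R$ has finitely many indecomposable MCM modules, and for each non-free one $L$ there is an almost split sequence
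\[
0\longrightarrow\tau L\longrightarrow E_L\longrightarrow L\longrightarrow0,
\]
where $\tau L\cong L[n-2]$ in $\underline{\mathrm{MCM}}(R)$. If $n$ is even, then $\tau L\cong L$ for all $L$, and the stable Auslander--Reiten quiver is the double of the Dynkin diagram. If $n$ is odd, then either $\tau L\not\cong L$ for some $L$, or the type is $A_{2d}$ and the quiver has a loop.
\end{theorem}

The next two lemmas will allow us to recognize these singularities.

\begin{lemma}\label{periodic}
Let $x\in\Sing(X)$ and let $z\colon\cO_x\to\cO_x[m]$ be an isomorphism in $\dsg(X)$, with $m\neq0$. Then $x$ is a hypersurface singularity. If $m$ is odd and $a[m]\circ z=z\circ a$ for all endomorphisms $a$ of $\cO_x$ in $\dsg(X)$, then $n$ is even.
\end{lemma}
\begin{proof}
The Betti numbers of the residue field are eventually periodic, hence bounded. This characterizes hypersurfaces \cite[\S8.1]{Avr}. The Tate cohomology of the residue field of a hypersurface is a Clifford algebra, see \cite[\S10.2]{Avr} and \cite{Buc}. It is generated by a central invertible element $u$ of degree $2$ and pairwise anticommuting elements $e_0,\dots,e_n$ of degree $1$, with $e_i^2=u$ for $i<\rho$ and $e_i^2=0$ for $i\geq\rho$. Here $\rho$ is the rank of the quadratic part of the equation.

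For the second claim we set $u=1$ and expand $z=\sum c_Ie_I$ in the monomial basis, where all $|I|$ are odd. As $z$ is invertible, $c_I\neq0$ for some $I\subset\{0,\dots,\rho-1\}$. If $n$ is odd, then $|I|\neq n+1$ and we can choose $i\in I$ and $j\notin I$. We have $e_Ie_ie_j=-e_ie_je_I\neq0$, so the monomial with index set $(I\setminus\{i\})\cup\{j\}$ has coefficient $\pm2c_I$ in $[z,e_ie_j]$. This contradicts the assumption for $a=u^{-1}e_ie_j$.
\end{proof}

\begin{lemma}\label{recognition}
Let $x\in X$ be an isolated singular point such that $R=\widehat{\cO}_{X,x}$ has only countably many MCM modules up to isomorphism. If $R$ is a hypersurface or $n=2$, then $x$ is an ADE singularity.
\end{lemma}
\begin{proof}
By \cite[Theorems A and B]{BGS}, a hypersurface with countably many MCM modules is of type ADE, $A_\infty$ or $D_\infty$, and the last two are not isolated. Let $n=2$. Then $R$ is normal, and its class group is countable because reflexive modules are MCM. This group contains the class group of the analytic local ring. The latter contains $H^1(\widetilde U,\cO)/H^1(\widetilde U,\mathbb{Z})$, where $\widetilde U$ resolves a small Stein neighborhood of $x$, see \cite{Mum61}. Hence $H^1(\widetilde U,\cO)=0$. So $x$ is a rational Gorenstein surface singularity, that is, an ADE singularity.
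\end{proof}

\subsection{Localizing resolutions and Serre functors}\label{sec_res}
Let $(\regD,\pi_*,\pi^*)$ be a localizing resolution of a projective variety $X$. Let $i\colon\regD\to D^b(Y)$ be an admissible embedding with $Y$ smooth and projective, and let $i^*$ be its left adjoint. All subcategories and quotients of $\regD$ inherit dg enhancements from $D^b(Y)$. Since the enhancement of $\dbx$ is strongly unique \cite[Theorem 9.9]{LO}, the equivalence $\regD/\cK\cong\dbx$ lifts to the enhancements. By \cite{Toe}, the composition
\[
\Pi=\pi_*\circ i^*\colon D^b(Y)\to\dbx
\]
is therefore a Fourier--Mukai functor. Its kernel $\cE$ lies in $D^b(Y\times X)$, because the structure sheaf of the diagonal of $Y$ is generated by exterior products. We write $\cP=\pi^*\perf(X)$.

Let $F^\bullet$ be a bounded above resolution of $M\in\dbx$ by vector bundles, with stupid truncations $\sigma_{\geq-m}F^\bullet$. For $P\in\perf(X)$ and $M'\in\dbx$ we have
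\begin{equation}\label{approx}
\begin{aligned}
\Hom(P,M)&=\varinjlim\Hom(P,\sigma_{\geq-m}F^\bullet),\\
\Hom(M,M')&=\varprojlim\Hom(\sigma_{\geq-m}F^\bullet,M'),
\end{aligned}
\end{equation}
and both systems stabilize. In particular, the functor $M\mapsto\Hom(-,M)|_{\perf(X)}$ is fully faithful. The following lemma is essentially contained in \cite[\S5]{KS25}.

\begin{lemma}\label{crepant}
The resolution is crepant if and only if $\Ser\cK=\cK$. In that case $X$ is Gorenstein, $\cP={}^\perp\cK=\cK^\perp$ is preserved by $\Ser$, and $\Ser$ induces the functor $-\otimes\omega_X[n]$ on $\dbx$.
\end{lemma}
\begin{proof}
We always have $\cK=\cP^\perp$. If the resolution is crepant, then also $\cK={}^\perp\cP$, and Serre duality gives $\Ser\cK=\cK$. Conversely, let $\Ser\cK=\cK$. Then $\cP\subset{}^\perp\cK=\cK^\perp$, so $\Hom(T,\pi^*P)=\Hom(\pi_*T,P)$ and the resolution is crepant. In particular $\Ext^\bullet(\cO_x,\cO_X)$ is finite dimensional for all $x$, so $X$ is Gorenstein.

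For $Q\in{}^\perp\cK$, the space $\Ext^\bullet(\pi_*Q,\pi_*T)=\Ext^\bullet(Q,T)$ is finite dimensional for all $T$, so $\pi_*Q$ is perfect. The cone of $\pi^*\pi_*Q\to Q$ lies in $\cK\cap{}^\perp\cK=0$. Thus $\cP={}^\perp\cK$. Finally, for $P\in\perf(X)$ there are natural isomorphisms
\[
\Hom(P,\pi_*\Ser T)\cong\Hom(T,\pi^*P)^\vee\cong\Hom(\pi_*T,P)^\vee\cong\Hom(P,\pi_*T\otimes\omega_X[n]),
\]
and the last claim follows from \eqref{approx}.
\end{proof}

Let $\mathcal{B}$ be a triangulated subcategory of a triangulated category $\mathcal{T}$. For $T,T'\in\mathcal{T}$ we put
\[
H_{\mathcal{B}}(T,T')=\varinjlim_{B\to T'}\Hom(T,B),
\]
where the filtered colimit runs over all morphisms from objects $B\in\mathcal{B}$ to $T'$. Its elements are represented by diagrams $T\to B\to T'$, and we denote composition of the two arrows by $\iota$. The calculus of fractions gives a long exact sequence
\begin{equation}\label{LES}
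\cdots\to H_{\mathcal{B}}(T,T')\overset{\iota}{\to}\Hom_{\mathcal{T}}(T,T')\to\Hom_{\mathcal{T}/\mathcal{B}}(T,T')\overset{\delta}{\to}H_{\mathcal{B}}(T,T'[1])\to\cdots
\end{equation}
which is natural in $T,T'\in\mathcal{T}$.

\section{The relative singularity category}
In this section we prove Theorem \ref{vanishing}, so we fix a crepant localizing resolution. By Lemma \ref{crepant}, morphisms from and to objects of $\cK$ are the same in $\regD$ and in $\cR$. Thus $\cK$ is a thick subcategory of $\cR$, and $\cC$ is the idempotent completion of $\cR/\cK$. The functor $\Ser$ induces autoequivalences of $\cR$ and $\cC$, for which we use the same symbol. We write $H=H_{\cK}$.

\subsection{Duality}
Serre duality on $\regD$ is given by traces $\operatorname{tr}_A\colon\Hom(A,\Ser A)\to\CC$, which satisfy $\operatorname{tr}_A(ba)=\operatorname{tr}_B(\Ser(a)b)$ for $a\colon A\to B$ and $b\colon B\to\Ser A$. For $T\in\cR$ we therefore have a well defined map
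\[
t_T\colon H(T,\Ser T)\to\CC,\qquad(T\overset{a}{\to}K\overset{b}{\to}\Ser T)\longmapsto\operatorname{tr}_K(\Ser(a)b).
\]
It equals $\operatorname{tr}_T\circ\iota$ if $T\in\regD$. For $g\in\Hom_\cR(T',T)$ and $h\in H(T,\Ser T')$ the definition gives
\begin{equation}\label{pairing}
t_{T'}(h\circ g)=t_T(\Ser(g)\circ h).
\end{equation}

\begin{proposition}\label{duality}
For all $T,T'\in\cR$, formula \eqref{pairing} defines a perfect pairing of finite dimensional vector spaces
\[
\Hom_\cR(T',T)\times H(T,\Ser T')\longrightarrow\CC.
\]
\end{proposition}
\begin{proof}
By additivity we may assume $T,T'\in\regD$. Let $F^\bullet$ be a bounded above resolution of $\pi_*T$ by vector bundles. Replacing $T$ by the cone of $\pi^*\sigma_{>-N}F^\bullet\to T$ does not change its isomorphism class in $\cR$. So we may assume $F^j=0$ for $j>-N$, with $N$ as large as we wish.

By Serre duality on $X$, there is a $p_0$ such that $\Ext^p(\pi_*T',F)=0$ for all $p\geq p_0$ and all vector bundles $F$. For large $N$ and $e\in\{0,1\}$, crepancy and \eqref{approx} thus give
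\[
H_\cP(T',T[e])=\varinjlim\Hom(\pi_*T',(\sigma_{\geq-m}F^\bullet)[e])=0.
\]
We also have $\Hom(\pi_*T,\pi_*\Ser T'[-e])=0$ for degree reasons. The sequences \eqref{LES} for $\cP\subset\regD$ and $\cK\subset\regD$ now show that
\[
\Hom_\cR(T',T)=\Hom_{\regD}(T',T)\quad\text{and}\quad H(T,\Ser T')=\Hom_{\regD}(T,\Ser T').
\]
Under these identifications the pairing is Serre duality on $\regD$.
\end{proof}

\begin{corollary}\label{yoneda}
The categories $\cR$ and $\cC$ are Hom-finite, and hence Krull--Schmidt. The functor $T\mapsto h_T:=\Hom(-,T)|_\cK$ from $\cR$ to the category of linear contravariant functors on $\cK$ is fully faithful. If the kernel is $l$-Calabi--Yau, then $\Ser\cong[l]$ on $\cR$.
\end{corollary}
\begin{proof}
The first claim follows from Proposition \ref{duality} and \eqref{LES}. Since $\Ser$ is an autoequivalence of $\cK$, we have
\[
H(T,\Ser T')^\vee=\varprojlim_{c\colon K\to T'}\Hom(T,\Ser K)^\vee=\varprojlim_{c\colon K\to T'}\Hom(K,T)=\Hom(h_{T'},h_T).
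\]
The functional attached to $g\in\Hom_\cR(T',T)$ corresponds to $c\mapsto gc$, which proves the second claim. In the Calabi--Yau case, the isomorphisms
\[
h_{\Ser T}(\Ser K)\cong h_T(K)\cong h_{T[l]}(K[l])\cong h_{T[l]}(\Ser K)
\]
are natural in $K$ and $T$, so the third claim follows from the second.
\end{proof}

\subsection{Lifting nilpotent endomorphisms}
The next result uses both the essential surjectivity of $\pi_*$ and the embedding of $\regD$ into $D^b(Y)$.

\begin{proposition}\label{lifting}
Let $M\in\cC$ and let $\varphi$ be a nilpotent endomorphism of $M$. Then there exist $T\in\cR$, $\widetilde\varphi\in\End_\cR(T)$ and an isomorphism $T\cong M$ in $\cC$ which takes $\widetilde\varphi$ to $\varphi$.
\end{proposition}
\begin{proof}
Let $\perf_0(\mathbb{A}^1)$ be the category of perfect complexes on $\operatorname{Spec}\CC[t]$ supported at the origin. For an idempotent complete pretriangulated dg category $\mathcal{T}$ we put
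\[
\Nil(\mathcal{T})=\mathcal{T}\otimes\perf_0(\mathbb{A}^1),
\]
where $\otimes$ denotes the category of perfect modules over the tensor product. Forgetting the $\CC[t]$-module structure gives a functor $\Nil(\mathcal{T})\to\mathcal{T}$ with an endomorphism $t$, naturally in $\mathcal{T}$.

Tensor products over a field preserve localization sequences up to direct summands \cite[Proposition 1.6.3]{Dri}. In particular, $\Nil(\mathcal{T})$ is the kernel of $\mathcal{T}\otimes\perf(\mathbb{A}^1)\to\mathcal{T}\otimes\perf(\mathbb{G}_m)$. Since $\varphi$ is nilpotent, the cone of $t-\varphi$ on $M\otimes\CC[t]$ is therefore an object of $\Nil(\cC)$. Its underlying pair is $(M,\varphi)$. So it suffices to show that $\Nil(\cR)\to\Nil(\cC)$ is essentially surjective.

The localization sequences $\cK\to\regD\to\dbx$ and $\cK\to\cR\to\cC$ yield, by \cite{Sch}, exact sequences
\begin{gather*}
K_0(\Nil\regD)\to K_0(\Nil\dbx)\to K_{-1}(\Nil\cK)\to K_{-1}(\Nil\regD),\\
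K_0(\Nil\cR)\to K_0(\Nil\cC)\to K_{-1}(\Nil\cK).
\end{gather*}
For a variety $Z$, the K\"unneth formula and d\'evissage identify $\Nil(D^b(Z))$ with $D^b_{Z\times0}(Z\times\mathbb{A}^1)$, and show that its Grothendieck group is generated by the objects $F\boxtimes\cO_0$. Since $\pi_*$ is essentially surjective, the first map in the first sequence is surjective. The group $K_{-1}(\Nil\regD)$ is a direct summand of $K_{-1}(D^b_{Y\times0}(Y\times\mathbb{A}^1))$. The latter vanishes because $Y$ is smooth: the map $K_0(Y\times\mathbb{A}^1)\to K_0(Y\times\mathbb{G}_m)$ is surjective and $K_{-1}(Y\times\mathbb{A}^1)=0$.

Hence $K_{-1}(\Nil\cK)=0$, and $K_0(\Nil\cR)\to K_0(\Nil\cC)$ is surjective. The quotient $\Nil(\cR)/\Nil(\cK)$ is a dense triangulated subcategory of $\Nil(\cC)$. Such a subcategory is determined by its image in $K_0$ \cite[Theorem 2.1]{Tho}, so it is the whole category.
\end{proof}

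Taking $\varphi=0$, we see that $\cC=\cR/\cK$.

\subsection{The vanishing theorem}
\begin{proof}[Proof of Theorem \ref{vanishing}]
Write $\Psi=\Ser[-1]$. For $T\in\cR$ consider the functional
\[
\theta_T=t_T\circ\delta\colon\Hom_\cC(T,\Psi T)\longrightarrow H(T,\Ser T)\longrightarrow\CC.
\]
By \eqref{LES} it vanishes on morphisms that come from $\cR$. For $s\in\Hom_\cR(T',T)$ and $\beta\in\Hom_\cC(T,\Psi T')$, the naturality of $\delta$ and \eqref{pairing} give $\theta_{T'}(\beta s)=\theta_T(\Psi(s)\beta)$. Every isomorphism in $\cC$ is a roof of two morphisms of $\cR$ that are invertible in $\cC$. Therefore the functionals $\theta_T$ are invariant under isomorphisms in $\cC$.

The transformation $\eta$ descends to a natural transformation on $\cC$, so we may assume that $T$ is indecomposable in $\cC$. Suppose that $\eta_T\neq0$ in $\cC$. Then $\eta_T$ is not in the image of $\iota\colon H(T,\Psi T)\to\Hom_\cR(T,\Psi T)$. By Proposition \ref{duality} there is an $h\in H(\Psi T,\Ser T)$ with
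\[
t_T(h\circ\eta_T)\neq0\quad\text{and}\quad t_T(h\circ\iota(h'))=0\ \text{ for all }h'\in H(T,\Psi T).
\]
If $h'$ and $h$ pass through $K'$ and $K$, then $h\circ\iota(h')$ and $\iota(h)\circ h'$ are both represented by the resulting chain $T\to K'\to K\to\Ser T$. So $t_T(\iota(h)\circ h')=0$ for all $h'$. Proposition \ref{duality}, with the pairing written as on the right of \eqref{pairing}, gives $\iota(h)=0$. By \eqref{LES} we get $h=\delta(\Psi(\psi))$ for some $\psi\in\End_\cC(T)$, and therefore
\[
\theta_T(\Psi(\psi)\circ\eta_T)\neq0.
\]
The algebra $\End_\cC(T)$ is local and finite dimensional, so $\psi$ is the sum of a scalar and a nilpotent element. By Proposition \ref{lifting}, after replacing $T$ by an object isomorphic to it in $\cC$, we may assume that $\psi$ comes from $\End_\cR(T)$. This does not change the number above. But now $\Psi(\psi)\circ\eta_T$ comes from $\cR$, so $\theta_T$ vanishes on it, a contradiction.
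\end{proof}

\section{Kernels of crepant categorical resolutions of ADE singularities}
We now construct the resolutions whose existence is claimed in Theorem \ref{MAIN}. Throughout this section $X$ is a projective variety of dimension $n\geq2$ with only ADE singularities.

\begin{theorem}\label{existence}
There exists a crepant localizing resolution of $X$ whose kernel is generated by objects $K_L$, one for each singular point $x$ and each non-free indecomposable MCM module $L$ over $\widehat{\cO}_{X,x}$. Objects belonging to different points are orthogonal. For modules $L,L'$ at the same point we have $\Ser K_L\cong K_{\tau L}[2]$ and
\[
\Ext^\bullet(K_L,K_{L'})\cong\CC^{[L:L']}\oplus\CC^{[E_L:L']}[-1]\oplus\CC^{[\tau L:L']}[-2],
\]
where $[-:L']$ is the multiplicity of $L'$ as a direct summand. In particular, if $n$ is even, the $K_L$ form a configuration of $2$-spherical objects.
\end{theorem}

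By Theorem \ref{AR} and \eqref{local_global}, there is an MCM sheaf $\cM=\cO_X\oplus\cM'$ whose completed stalk at each singular point contains all indecomposable MCM modules as direct summands. Let $\cA=\sEnd(\cM)$ be its underived sheaf of endomorphisms, and let $D^b(\cA)$ be the bounded derived category of coherent right $\cA$-modules. On the smooth locus $\cA$ is locally a matrix algebra. Its completed stalks at the singular points are Morita equivalent to Auslander algebras, which have finite global dimension \cite{Leu}. Hence all objects of $D^b(\cA)$ are locally perfect.

\begin{proposition}\label{geometric}
The category $D^b(\cA)$ is equivalent to an admissible subcategory of the derived category of a smooth projective variety.
\end{proposition}
\begin{proof}
Blowing up a Fitting ideal of $\cM$ and then resolving singularities, we obtain a blow-up $f\colon\widetilde X\to X$ with center supported on $\Sing(X)$, such that $\widetilde X$ is smooth and the pullback of $\cM$ modulo torsion is a vector bundle $\cV$. As $X$ is normal and $\cA$ is reflexive, $\cA=R^0f_*\sEnd(\cV)$. Let $D$ be a multiple of the exceptional divisor, large enough that
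\[
\mathcal{I}:=f_*(\sEnd(\cV)(-D))
\]
is concentrated in degree zero. Then $\mathcal{I}$ is a two-sided ideal of $\cA$, and $B=\cA/\mathcal{I}$ is a finite dimensional algebra acting on $\cV|_D$.

Let $\mathfrak{r}\subset B$ be the radical, with $\mathfrak{r}^s=0$. Put $B'=\End_B(\bigoplus_{j=1}^sB/\mathfrak{r}^j)$ and let $\varepsilon\in B'$ be the projector onto the summand $B$, so that $\varepsilon B'\varepsilon=B$. The algebra $B'$ has finite global dimension and $D^b(B')$ has a full exceptional collection \cite[\S5]{Orl16}. The underived tensor product $\mathcal{W}=B'\varepsilon\otimes_B\cV|_D$ is a coherent sheaf on $\widetilde X$ with an action of $B'$, and $\varepsilon\mathcal{W}=\cV|_D$. Consider the functors
\begin{align*}
F&\colon D^b(\cA)\to D^b(\widetilde X),& N&\mapsto f^{-1}N\otimes_{f^{-1}\cA}\cV,\\
U&\colon D^b(\cA)\to D^b(B'),& N&\mapsto N\otimes_\cA\varepsilon B',\\
G&\colon D^b(B')\to D^b(\widetilde X),& W&\mapsto W\otimes_{B'}\mathcal{W}.
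\end{align*}
We have $GU(N)=F(N)\otimes\cO_D$, which gives a morphism $F\to GU$.

Let $\mathcal{G}$ be the dg category of triples $(E,W,E\to GW)$ with $E\in D^b(\widetilde X)$ and $W\in D^b(B')$. Its morphism complexes are the homotopy fiber products
\[
\RHom(E,E')\times_{\RHom(E,GW')}\RHom(W,W').
\]
It is proper and has a semiorthogonal decomposition into $D^b(\widetilde X)$ and exceptional objects. By \cite[Theorem 4.15]{Orl16}, a proper category glued from admissible subcategories of derived categories of smooth projective varieties is again of this kind. So $\mathcal{G}$ is admissible in $D^b(Y)$ for some smooth projective $Y$.

The functor $\Lambda\colon D^b(\cA)\to\mathcal{G}$, $N\mapsto(FN,UN,FN\to GUN)$, has the right adjoint
\[
(E,W,E\to GW)\longmapsto f_*\sHom(\cV,E)\times_{f_*\sHom(\cV,GW)}W\varepsilon,
\]
which takes values in $D^b(\cA)$. The unit of the adjunction is
\[
N\longrightarrow f_*\sHom(\cV,FN)\times_{f_*\sHom(\cV,FN\otimes\cO_D)}(N\otimes_\cA B).
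\]
This morphism is compatible with restriction to open subsets of $X$, and $N$ is locally perfect. So it is an isomorphism for all $N$ if it is one for $N=\cA$. In that case the claim holds because the fibers of $\cA\to B$ and of $f_*\sEnd(\cV)\to f_*(\sEnd(\cV)|_D)$ are both $\mathcal{I}$. Thus $\Lambda$ identifies $D^b(\cA)$ with a right admissible subcategory of $D^b(Y)$, and such a subcategory is admissible \cite{BK90}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Let $e\in\cA$ be the projector onto $\cO_X\subset\cM$, so that $e\cA e=\cO_X$. We put
\[
\regD=D^b(\cA),\qquad\pi_*N=Ne,\qquad\pi^*P=P\otimes_{\cO_X}e\cA.
\]
By Proposition \ref{geometric} this is a categorical resolution. On coherent modules, the exact functor $N\mapsto Ne$ has a fully faithful left adjoint, so it is the quotient by the Serre subcategory of $\cA/\cA e\cA$-modules. By \cite[Theorem 3.2]{Miy}, $\pi_*$ is a Verdier localization, and $\cK$ consists of the complexes with cohomology in this subcategory. The sheaf $\cA/\cA e\cA$ vanishes on the smooth locus. At a singular point $x$ it is the stable endomorphism algebra of $M=\widehat{\cM}_x$. Therefore $\cK$ is generated by the simple modules $K_L$ attached to the non-free indecomposable summands $L$ of $M$.

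The remaining computation is local, and we follow \cite{KY}. Put $R=\widehat{\cO}_{X,x}$ and $A=\End_R(M)$. The almost split sequence of $L$ gives a minimal projective resolution
\[
0\to\Hom_R(M,\tau L)\to\Hom_R(M,E_L)\to\Hom_R(M,L)\to K_L\to0,
\]
from which we read off $\Ext^\bullet(K_L,K_{L'})$. Applying $\Hom_A(-,A)$ to it, we get the complex
\[
\Hom_R(L,M)\to\Hom_R(E_L,M)\to\Hom_R(\tau L,M).
\]
Since the sequence is almost split, this is a resolution of the simple left module $K_{\tau L}^\vee$. Hence, naturally in $N\in\regD$,
\[
\RHom(K_L,N)^\vee\cong(\widehat N_x\otimes_AK_{\tau L}^\vee[-2])^\vee\cong\RHom(N,K_{\tau L}[2]).
\]
This shows $\Ser K_L\cong K_{\tau L}[2]$, so the resolution is crepant by Lemma \ref{crepant}. The statement for even $n$ follows from Theorem \ref{AR}.
\end{proof}

\begin{remark}
For an odd dimensional $A_2$ singularity we find a single generator $K$, with $\Ext^\bullet(K,K)\cong\CC\oplus\CC[-1]\oplus\CC[-2]$ and $\Ser K\cong K[2]$, in agreement with \cite[\S4]{Fie}. By Theorem \ref{general_l}, the last isomorphism does not extend to an isomorphism of functors on the kernel.
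\end{remark}

\section{Calabi--Yau kernels}
In this section we deduce Theorem \ref{general_l} and the implication iii)$\Rightarrow$i) from Theorem \ref{vanishing}. We fix a localizing resolution with $l$-Calabi--Yau kernel, $l\geq1$. By Lemma \ref{crepant} it is crepant and $X$ is Gorenstein.

\subsection{Kodaira--Spencer classes}
Choose a countable algebraically closed subfield $k_0\subset\CC$ over which $X$, $Y$ and the kernel $\cE$ of Subsection \ref{sec_res} are defined. Let $\partial$ be a derivation of $\CC$ over $k_0$, and let $Z=Z_0\otimes_{k_0}\CC$ be a variety defined over $k_0$. A quasi-coherent sheaf $F$ on $Z$ is a quasi-coherent sheaf on $Z_0$ with a $k_0$-linear action of $\CC$. Let $J_\partial F$ be the $\cO_{Z_0}$-module $F\oplus F$ with the action
\[
c\cdot(s,s')=(cs+\partial(c)s',cs'),\qquad c\in\CC.
\]
There is a functorial exact sequence
\begin{equation}\label{jets}
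0\longrightarrow F\longrightarrow J_\partial F\longrightarrow F\longrightarrow0.
\end{equation}
Its splittings are the \emph{$\partial$-connections} on $F$, that is, the $\cO_{Z_0}$-linear maps $\nabla\colon F\to F$ with $\nabla(cs)=c\nabla(s)+\partial(c)s$. Applied to complexes, \eqref{jets} defines a natural transformation $\kappa^\partial\colon\id\to[1]$ on $D^b(Z)$.

\begin{lemma}\label{KS}
For all $M\in\dbx$ and all derivations $\partial_1,\dots,\partial_{l-1}$ of $\CC$ over $k_0$, the Yoneda product $\kappa^{\partial_1}_M\cdots\kappa^{\partial_{l-1}}_M\colon M\to M[l-1]$ is zero in $\dsg(X)$.
\end{lemma}
\begin{proof}
Using a flat resolution of $\cE$ and a \v{C}ech complex, both defined over $k_0$, we can compute $\Pi$ by an exact functor on complexes which commutes with $J_\partial$. Thus $\Pi(\kappa^\partial_T)=\kappa^\partial_{\Pi T}$. The product $\kappa^{\partial_1}\cdots\kappa^{\partial_{l-1}}$ on $D^b(Y)$ restricts to the full subcategory $\regD$, and induces a natural transformation $\id\to[l-1]$ on $\cR$. By Corollary \ref{yoneda} we have $[l-1]\cong\Ser[-1]$ on $\cR$, so Theorem \ref{vanishing} applies.
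\end{proof}

\begin{proof}[Proof of Theorem \ref{general_l}]
Suppose that $\dim\Sing(X)\geq l-1$. In a suitable affine chart $X^\circ\subset\mathbb{A}^N$ defined over $k_0$, there is then a singular point $x=(x_1,\dots,x_N)$ with $x_1,\dots,x_{l-1}$ algebraically independent over $k_0$. Choose derivations with $\partial_i(x_j)=\delta_{ij}$ for $i,j\leq l-1$.

By the definition of $J_\partial$, the class $\kappa^\partial_{\cO_x}\in\Ext^1(\cO_x,\cO_x)$ is, up to sign, the tangent vector $(\partial x_1,\dots,\partial x_N)$. So the classes $\kappa^{\partial_i}_{\cO_x}$ are linearly independent. Their product is nonzero in $\Ext^{l-1}_X(\cO_x,\cO_x)$, because its image in the exterior algebra $\Ext^\bullet_{\mathbb{A}^N}(\cO_x,\cO_x)$ is nonzero. By the injectivity recalled in Subsection \ref{sec_sing}, it stays nonzero in $\dsg(X)$. This contradicts Lemma \ref{KS}.

By Lemma \ref{crepant} and Corollary \ref{yoneda}, the functors $-\otimes\omega_X[n]$ and $[l]$ are isomorphic on $\dsg(X)$. Trivializing $\omega_X$ near a singular point $x$, we obtain an isomorphism $\cO_x\to\cO_x[l-n]$ which commutes with all endomorphisms of $\cO_x$. The remaining claims follow from Lemma \ref{periodic}.
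\end{proof}

\subsection{The case \texorpdfstring{$l=2$}{l=2}}
We need a standard descent argument.

\begin{lemma}\label{descent}
Let $B_0$ be a finite dimensional $k_0$-algebra, and let $V$ be a finite dimensional module over $B_0\otimes_{k_0}\CC$ which has a $\partial$-connection for every derivation $\partial$ of $\CC$ over $k_0$. Then $V$ is defined over $k_0$.
\end{lemma}
\begin{proof}
After choosing a basis, $V$ is a $\CC$-point $v$ of the scheme of representations of $B_0$. Let $W$ be the smallest closed subvariety that is defined over $k_0$ and contains $v$. Then $W$ is irreducible, $v$ lies over its generic point, and $T_vW$ consists of the vectors $\partial v$. A $\partial$-connection has the form $\partial+a$ for a matrix $a$ with $\partial v+[a,v]=0$. So $T_vW$ is tangent to the orbit of $v$ under $\mathrm{GL}(V)$.

Hence the generic rank of the differential of the action map on $\mathrm{GL}(V)\times W$ is the dimension of this orbit. By generic smoothness, the orbit is dense, and so open, in the closure of $\mathrm{GL}(V)\cdot W$. The closure is defined over $k_0$, so the orbit contains a $k_0$-point.
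\end{proof}

\begin{theorem}\label{CY_converse}
If a singular projective variety $X$ has a localizing resolution with $2$-Calabi--Yau kernel, then $X$ is even dimensional with ADE singularities.
\end{theorem}
\begin{proof}
By Theorem \ref{general_l}, the set $\Sing(X)$ is finite, $n$ is even, and the singularities are hypersurfaces unless $n=2$. Let $x$ be a singular point; it is defined over $k_0$. By Lemma \ref{recognition}, it suffices to show that $R=\widehat{\cO}_{X,x}$ has countably many MCM modules. By \eqref{local_global} and the Krull--Schmidt theorem, it is enough to consider the completed stalks of MCM sheaves $M$ on $X$.

As $R$ is a complete isolated Cohen--Macaulay singularity over $\CC$, there is an integer $N$ such that MCM modules over $R$ are determined up to isomorphism by their reductions modulo $\mathfrak{m}_x^N$, see \cite[Ch.~6]{Yos} or \cite[Ch.~15]{LW}. Since $M$ is MCM, we have $\Ext^1(M_x,M_x)=\widehat{\Ext}{}^1(M_x,M_x)$. So Lemma \ref{KS} shows that \eqref{jets} splits at $x$ for $F=M$ and every $\partial$. The ideal $\mathfrak{m}_x$ is generated by functions defined over $k_0$, so the resulting connections descend to $M/\mathfrak{m}_x^NM$. By Lemma \ref{descent} this module is defined over the countable field $k_0$, which leaves countably many possibilities for it.
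\end{proof}

\section{Kernels generated by spherical configurations}
It remains to prove ii)$\Rightarrow$i) and to determine the graph. We cannot apply Theorem \ref{CY_converse}, because the isomorphisms $\Ser K_i\cong K_i[2]$ are not assumed to be natural. Fix a localizing resolution whose kernel is generated by a configuration $K_1,\dots,K_r$, and put $a_{ii}=0$. By Lemma \ref{crepant} the resolution is crepant and $X$ is Gorenstein.

By \eqref{config}, the category $\cK$ has a bounded t-structure whose heart $\cH$ is a length category with simple objects $K_1,\dots,K_r$, see \cite{KN}. We write $H^0_\cH$ for its cohomology functor and $I_i$ for the injective hull of $K_i$ in the locally finite Grothendieck category $\operatorname{Ind}(\cH)$.

\begin{definition}
An object $T$ of $\regD$ or $\cR$ is \emph{pure} if $\Hom(K_i,T[m])=0$ for all $i$ and all $m\neq0$.
\end{definition}

\begin{lemma}\label{pure_lift}
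For every $T\in\regD$ and all $m\gg0$ there is an exact triangle $A\to T[m]\to T'$ with $A\in\cK$ and $T'$ pure.
\end{lemma}
\begin{proof}
Replacing $T$ by $T[m]$, we may assume that $\Hom(K_i,T[j])=0$ for all $i$ and all $j>0$. We first show that $T$ has a right $\cK^{\leq-1}$-approximation, that is, a morphism from an object of $\cK^{\leq-1}$ through which all other such morphisms factor.

The right adjoint of $\Pi$ on unbounded derived categories is $\Pi^!=p_{Y*}\sHom(\cE,p_X^!(-))$. Hence the fiber $C$ of the unit $T\to\Pi^!\Pi T$ is bounded below with coherent cohomology. Choose $c$ such that all $K_i$ lie in $D^{\leq c}(Y)$, and let $C'\in D^b(Y)$ be the canonical truncation of $C$ in degrees $\leq c$. Every morphism from an object of $\cK^{\leq-1}$ to $T$ factors through $C$, hence through $C'$, and hence through the induced morphism $i^*C'\to T$. By adjunction, $\pi_*$ sends this last morphism to zero, so it factors through some $K\in\cK$. The truncation of $K$ to $\cK^{\leq-1}$ gives the approximation.

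Since $\regD$ is Krull--Schmidt, we may take a minimal approximation $A\to T$. As $\cK^{\leq-1}$ is closed under extensions, its cone $T'$ satisfies $\Hom(\cK^{\leq-1},T')=0$ by Wakamatsu's lemma, see \cite[Proposition 2.3]{IY}. This gives $\Hom(K_i,T'[j])=0$ for $j<0$. For $j>0$ the same group embeds into
\[
\Hom(K_i,A[j+1])\cong\Hom(A,K_i[1-j])^\vee=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{pure_hom}
Let $T,T'\in\cR$ be pure. Then $h_T|_\cH$ is represented by
\[
I_T=\bigoplus_iI_i^{\oplus\dim\Hom(K_i,T)}.
\]
Moreover, $\Hom_\cR(T,T'[j])=0$ for $j>0$, and
\[
\Hom(I_T,I_{T'})\cong\Hom_\cR(T,T')\cong\Hom_\cC(T,T').
\]
\end{lemma}
\begin{proof}
The functor $h_T$ is exact on $\cH$, so it is represented by an injective object of $\operatorname{Ind}(\cH)$. This object is the injective hull of its socle, which gives the first claim.

Since $h_T$ vanishes on $\cK^{\leq-1}$ and on $\cK^{\geq1}$, the truncation morphisms induce isomorphisms $h_T(A)\cong h_T(A^{\geq0})\cong h_T(H^0_\cH A)$ for $A\in\cK$. By Corollary \ref{yoneda} we get $\Hom_\cR(T,T')=\Hom(I_T,I_{T'})$. For $j>0$ the functor $h_{T'[j]}$ vanishes on $\cK^{\geq0}$, so every natural transformation $h_T\to h_{T'[j]}$ is zero. Finally, $T''=\Ser^{-1}T'[2]$ is pure, so for $e\in\{0,1\}$ Proposition \ref{duality} gives
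\[
H(T,T'[e])\cong\Hom_\cR(T'',T[2-e])^\vee=0.
\]
The last isomorphism now follows from \eqref{LES}.
\end{proof}

\begin{proposition}\label{all_pure}
For every $i$ there is a pure object $T_i\in\cR$ with $I_{T_i}\cong I_i$. The objects $T_1,\dots,T_r$ are exactly the indecomposable objects of $\cC$, up to isomorphism.
\end{proposition}
\begin{proof}
Let $J$ be the set of indices for which $T_i$ exists. As $\cR$ is idempotent complete, Lemma \ref{pure_hom} shows that every pure object is a direct sum of objects $T_i$ with $i\in J$.

We claim that $J$ is a union of connected components of the graph. Let $i\in J$ and let $U$ be the cone of a nonzero morphism $K_i\to T_i$. Then $\Hom(K_j,U[m])$ equals $\Ext^{m+1}(K_j,K_i)$ for $m\geq0$ and vanishes for $m<0$. By Serre duality there is a morphism $T_i\to K_i[2]$ whose composition with $K_i\to T_i$ is nonzero. It lifts to a morphism $T_i\to U[1]$, since $\Hom_\cR(T_i,T_i[2])=0$. The lift induces an isomorphism on $\Hom(K_j,-)$ for all $j$. So its fiber $E$ is pure with $\dim\Hom(K_j,E)=a_{ij}$, and all neighbors of $i$ belong to $J$.

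Consequently the $K_j$ with $j\notin J$ generate an orthogonal direct summand $\cK'$ of $\cK$, and all pure objects lie in $\cK'^\perp$. In Lemma \ref{pure_lift}, let $A'$ be the component of $A$ in $\cK'$. Then the cone of $A'\to T[m]$ lies in $\cK'^\perp$. So $\cK'$ is right admissible in $\regD$, and hence in $D^b(Y)$. By \cite{BK90}, every cohomological functor of finite type on $\cK'$ is representable. For $j\notin J$, the object representing $\Hom(H^0_\cH(-),I_j)$ would be pure and would show that $j\in J$. Thus $J=\{1,\dots,r\}$.

By Lemma \ref{pure_hom}, the $T_i$ are indecomposable and pairwise non-isomorphic in $\cC$. Let $M\in\cC$ be indecomposable. It is a direct summand of the image of an object of $\regD$. So by Lemma \ref{pure_lift}, $M[m]$ is isomorphic to one of the $T_i$ for every $m\gg0$. Hence $M[p]\cong M$ for some $p>0$, and $M$ itself is one of the $T_i$.
\end{proof}

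\begin{theorem}\label{config_converse}
In the setting of this section, suppose that $X$ is singular. Then $X$ is even dimensional with ADE singularities, and the graph of the configuration is the disjoint union of their Dynkin diagrams.
\end{theorem}
\begin{proof}
The objects $\cO_x$, for $x\in\Sing(X)$, are nonzero and pairwise orthogonal in $\cC$. So by Proposition \ref{all_pure} the singular locus is finite, and by \eqref{local_global} each $\widehat{\cO}_{X,x}$ has finitely many indecomposable MCM modules. Since $\Ser[-2]$ fixes every $K_j$, Lemma \ref{pure_hom} gives $\Ser T_i[-2]\cong T_i$. By Lemma \ref{crepant} and \eqref{local_global}, this means that $M[n-2]\cong M$ for all $M\in\cC$. Lemmas \ref{periodic} and \ref{recognition} now show that the singularities are ADE, and we have $\tau L\cong L$ for all $L$.

The category $\cC$ is equivalent to the category of finite direct sums of the $I_i$. Its quiver of irreducible morphisms is therefore the Ext-quiver of $\cH$, which has $a_{ij}$ arrows from $i$ to $j$ and no loops. Both remaining claims follow by comparison with Theorem \ref{AR}.
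\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
The implications i)$\Rightarrow$ii), ii)$\Rightarrow$i) and iii)$\Rightarrow$i) are Theorems \ref{existence}, \ref{config_converse} and \ref{CY_converse}. Crepancy follows from Lemma \ref{crepant}, and the graph was determined in Theorem \ref{config_converse}. It remains to show that a kernel as in ii) is $2$-Calabi--Yau, and we may treat each component $\Gamma$ of the graph separately.

For adjacent vertices $i$ and $j$, the composition of nonzero morphisms $K_i\to K_j[1]\to K_i[2]$ is nonzero by Serre duality. As $\Gamma$ is a tree, we can rescale the morphisms so that this composition depends only on $i$. Hence $\bigoplus_{i,j\in\Gamma}\Ext^\bullet(K_i,K_j)$ is the zigzag algebra $Z$ of $\Gamma$, graded by path length. In characteristic zero, zigzag algebras of type ADE are intrinsically formal. This is due to Seidel--Thomas, Etg\"u--Lekili and Lekili--Ueda, see \cite[Theorem 1.1]{LiuWang}. So the corresponding summand of $\cK$ is the category of perfect dg modules over $Z$.

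Assigning the values $\pm1$ to the generators of degree $2$ according to a $2$-coloring of $\Gamma$, we obtain a nondegenerate graded symmetric trace on $Z$. Thus $Z^\vee\cong Z[2]$ as dg bimodules, and $[2]$ is a Serre functor of $\cK$. Since $\Ser|_\cK$ is a Serre functor as well, the two are isomorphic.
\end{proof}

\begin{thebibliography}{Mum69}
\bibitem[Ami09]{Ami} C. Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
\bibitem[Avr98]{Avr} L. Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra, Progr. Math. 166, 1998.
\bibitem[BK90]{BK90} A. Bondal, M. Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. 35 (1990).
\bibitem[Buc21]{Buc} R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, 2021.
\bibitem[BGS87]{BGS} R.-O. Buchweitz, G.-M. Greuel, F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. 88 (1987).
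\bibitem[BD11]{BD} I. Burban, Y. Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. 351 (2011).
\bibitem[BK12]{BK12} I. Burban, M. Kalck, \emph{The relative singularity category of a non-commutative resolution of singularities}, Adv. Math. 231 (2012).
\bibitem[CGL+]{CGL} W. Cattani, F. Giovenzana, S. Liu, P. Magni, L. Martinelli, L. Pertusi, J. Song, \emph{Kernels of categorical resolutions of nodal singularities}, arXiv:2209.12853.
\bibitem[Cro25]{Cro25} C. Crossley, \emph{A categorical flop in dimension one}, arXiv:2505.06940.
\bibitem[Cro26]{Cro26} C. Crossley, \emph{Odd Kn\"orrer periodicity as a double cover}, arXiv:2605.27614.
\bibitem[Dri04]{Dri} V. Drinfeld, \emph{DG quotients of DG categories}, J. Algebra 272 (2004).
\bibitem[Fie24]{Fie} C. Fietz, \emph{Categorical resolutions of cuspidal singularities}, arXiv:2411.19380.
\bibitem[IY08]{IY} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).
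\bibitem[KP26]{KP} M. Kalck, N. Pavic, \emph{Categorical absorptions of cone singularities}, with a joint appendix with Y. Kawamata, arXiv:2607.25406.
\bibitem[KY16]{KY} M. Kalck, D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).
\bibitem[KN13]{KN} B. Keller, P. Nicol\'as, \emph{Weight structures and simple dg modules for positive dg algebras}, Int. Math. Res. Not. (2013).
\bibitem[Kn\"o87]{Kno} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987).
\bibitem[Kuz08]{Kuz08} A. Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. 13 (2008).
\bibitem[KL15]{KL} A. Kuznetsov, V. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).
\bibitem[KS24]{KS24} A. Kuznetsov, E. Shinder, \emph{Categorical absorptions of singularities and degenerations}, \'Epijournal G\'eom. Alg\'ebrique (2024).
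\bibitem[KS25]{KS25} A. Kuznetsov, E. Shinder, \emph{Homologically finite-dimensional objects in triangulated categories}, Selecta Math. 31 (2025).
\bibitem[Leu07]{Leu} G. Leuschke, \emph{Endomorphism rings of finite global dimension}, Canad. J. Math. 59 (2007).
\bibitem[LW12]{LW} G. Leuschke, R. Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. 181, 2012.
\bibitem[LW23]{LiuWang} J. Liu, Z. Wang, \emph{$A_\infty$-deformations of zigzag algebras via Ginzburg dg algebras}, arXiv:2301.06757.
\bibitem[LO10]{LO} V. Lunts, D. Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Mar96]{Mar} A. Martsinkovsky, \emph{A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring}, J. Pure Appl. Algebra 110 (1996).
\bibitem[Miy91]{Miy} J. Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).
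\bibitem[Mum61]{Mum61} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).
\bibitem[Mum69]{Mum69} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).
\bibitem[Orl04]{Orl04} D. Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).
\bibitem[Orl11]{Orl11} D. Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).
\bibitem[Orl16]{Orl16} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).
\bibitem[Sch06]{Sch} M. Schlichting, \emph{Negative K-theory of derived categories}, Math. Z. 253 (2006).
\bibitem[Tho97]{Tho} R. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
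\bibitem[To\"e07]{Toe} B. To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).
\bibitem[Yos90]{Yos} Y. Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser. 146, 1990.
\end{thebibliography}
\end{document}
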